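# A Short Proof of Consistent Structure Estimation for Exponential-Family Random Graph Models With Block Structure

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the recovery of unknown blocks from one observation of a random graph whose edges are dependent within blocks. Schweinberger (2020) proved that a restricted maximum likelihood estimator recovers the block structure with high probability. We give a short, elementary proof, consisting of the bounded differences inequality, a convexity argument, and one union bound. The proof needs no mixing coefficients and no restriction to a set of typical graphs. It also dispenses with two of the five original conditions and admits larger blocks.

## 1. Introduction

Exponential-family random graph models, which go back to Frank and Strauss [4], describe networks in which the presence of one edge may affect the presence of others. Their probability mass functions on a countable set $\mathbb X$ of graphs have the form

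$$
p_\eta(x)=\exp\big(\langle\eta,s(x)\rangle-\psi(\eta)\big),\qquad x\in\mathbb X, \tag{1.1}
$$

with natural parameter $\eta$, sufficient statistic $s$, and log-normalizer $\psi$. Usually only one graph is observed, so any consistency theorem must find its replication inside that graph.

### 1.1. Advantages of block structure

Schweinberger and Handcock [10] supply such replication by dividing the nodes into blocks and confining dependence to the blocks. Features such as transitivity can then be modeled within each block, while different blocks behave independently. For known blocks, consistency of parameter estimators was established by Schweinberger and Stewart [11], and rates of convergence by Stewart [12].

### 1.2. Recovery of unknown block structure

For unknown blocks, the basic result is Theorem 1 of Schweinberger [9]: under smoothness, growth, and identifiability conditions, restricted maximum likelihood misclassifies a vanishing fraction of the nodes.

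The proof in [9], the only one we know of, has four stages. It bounds mixing coefficients in order to apply the inequality of Kontorovich and Ramanan [6]. It shows that the graph is likely to fall into a set on which the smoothness conditions apply. It proves existence of the estimator on that set. Finally, it splits the loglikelihood deviations into three terms around local maximizers of the expected loglikelihood.

Two observations remove most of this work.

* The graph is a function of *independent* pieces, namely the within-block subgraphs and the between-block edges. The classical bounded differences inequality therefore applies, and it gives a better bound than the mixing coefficients do.
* Smoothness is assumed only near the mean of $s(X)$, but the assumption is linear in the mean-value parameter. Contracting toward the mean extends it to *every* graph, at the price of a factor $n^3$. This price is harmless: a polynomially fine grid has logarithmic size $O(n\log n)$, the same order already spent on block structures.

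What remains is a single union bound.

Section 2 defines the models, Section 3 states the results, and Section 4 proves them. The appendix recalls the proof of the bounded differences inequality. It also shows that two conventions used tacitly in [9] cannot be dropped.

### 1.3. Other, related literature

Comparing the likelihood with its expectation over a finite grid is a standard method in $M$-estimation [13], and we share it with [9]. Choi, Wolfe and Airoldi [3] used a union bound over block structures for stochastic block models with many blocks. Babkin et al. [1] used one to approximate the likelihood of models with local dependence.

The bounded differences inequality is due to McDiarmid [7] and builds on Hoeffding [5]. Applying it to groups of dependent variables is a familiar device; see [14] for more general inequalities under graph dependence. The independence of block-based subgraphs is also central to [12]. Contraction toward the truth is a known localization device for convex estimation problems [2], where it is applied to the estimator. Here it is applied to the observation.

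## 2. Exponential-family random graph models with block structure

Let $X=(X_{i,j})_{i<j}$ be an undirected random graph on $n$ nodes. Its sample space is $\mathbb X=\prod_{i<j}\mathbb X_{i,j}$, with each $\mathbb X_{i,j}$ countable. The nodes are partitioned into blocks $\mathcal A_1,\dots,\mathcal A_K$, where $K\le n$ is known.

**Definition (local dependence [10]).** A distribution of the form (1.1) has *local dependence* if the $K$ within-block subgraphs and the individual between-block edge variables are mutually independent.

No independence is required inside a block.

### 2.1. Notation

The natural parameter $\eta(\gamma)$ is a function of $\gamma=(\theta,z)\in\Theta\times\mathbb Z$. Here $\theta$ is a real vector and $z\in\{1,\dots,K\}^n$ lists the block memberships. The data are generated by $\gamma^\star=(\theta^\star,z^\star)$, with natural parameter $\eta^\star$, law $\mathbb P$, and expectation $\mathbb E$. Throughout, $\mathbb P$ has local dependence with respect to $z^\star$. Put

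$$
\ell(\gamma;\mu)=\langle\eta(\gamma),\mu\rangle-\psi(\eta(\gamma)),\qquad \mu^\star=\mathbb E\,s(X),
$$

$$
u=|\ell(\gamma^\star;\mu^\star)|,\qquad KL(\gamma)=\ell(\gamma^\star;\mu^\star)-\ell(\gamma;\mu^\star).
$$

We write $L(z)$ for the size of the largest block of $z$, and $a=L(z^\star)$; the latter is denoted $\|\mathcal A\|_\infty$ in [9]. The Hamming distance $d(x,y)$ counts the pairs $i<j$ with $x_{i,j}\ne y_{i,j}$. All of these objects may depend on $n$. The constants $A,B,C,A_1,A_2,C_0,C_1,\alpha$ are positive and do not.

## 3. Consistent estimation of block structure

A restricted maximum likelihood estimator $(\hat\theta,\hat z)$ is any maximizer of $\ell(\gamma;s(x))$ over a set $\Theta_0\times\mathbb Z_0$ containing $\gamma^\star$. Every such maximizer belongs to

$$
G(x)=\{\gamma\in\Theta_0\times\mathbb Z_0:\ \ell(\gamma;s(x))\ge \ell(\gamma^\star;s(x))\},
$$

and we control all of $G(x)$ at once. The only probabilistic input is the following bound.

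**Lemma 1.** *Let $\lambda>0$, and let $f:\mathbb X\to\mathbb R$ satisfy $|f(x)-f(y)|\le\lambda\,d(x,y)$ for all $x,y$. Then, for all $t>0$,*

$$
\mathbb P\big(f(X)-\mathbb E f(X)\ge t\big)\le\exp\left(-\frac{4t^2}{\lambda^2\,n\,(n+a^3)}\right).
$$

### 3.1. Assumptions

Let $\mathbb M$ be the relative interior of the convex hull of $\{s(x):x\in\mathbb X\}$. For a fixed $\alpha>0$, let

$$
\mathbb M(\alpha)=\{\mu\in\mathbb M:\ |\ell(\gamma^\star;\mu)-\ell(\gamma^\star;\mu^\star)|<\alpha u\}.
$$

The following are the conditions of [9], with the same numbering. Each is required for all sufficiently large $n$.

* **[C.1]** For each $z$, the map $\theta\mapsto\eta(\theta,z)$ is injective and continuous.
* **[C.2]** For each $z$ and each $\mu\in\mathbb M(\alpha)$, the map $\theta\mapsto\ell(\theta,z;\mu)$ is upper semicontinuous.
* **[C.3]** For all $\theta_1,\theta_2\in\Theta$, $z\in\mathbb Z$, and $\mu\in\mathbb M(\alpha)$,
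$$|\langle\eta(\theta_1,z)-\eta(\theta_2,z),\mu\rangle|\le A_1\,u\,\|\theta_1-\theta_2\|_2.$$
* **[C.4]** For all $(\theta,z)\in\Theta\times\mathbb Z$ and $x,y\in\mathbb X$,
$$|\langle\eta(\theta,z),s(x)-s(y)\rangle|\le A_2\,L(z)\,d(x,y).$$
* **[C.5]** We have $\gamma^\star\in\Theta_0\times\mathbb Z_0\subseteq\Theta\times\mathbb Z$ and $\dim(\theta)\le An$. The set $\Theta_0$ is covered by $e^{Cn}$ closed balls of radius $B$. The set $\mathbb Z_0$ consists of the block structures with $L(z)\le L$.

The growth condition of [9] is

$$
\frac{u}{n^{3/2}\,a^2\,L\,\sqrt{\log n}}\longrightarrow\infty. \tag{3.1}
$$

We need only

$$
r_n:=\frac{n\,L\,\sqrt{(n+a^3)\log n}}{u}\longrightarrow0, \tag{3.2}
$$

which follows from (3.1) because $n+a^3\le 2na^4$. Since $r_n\ge L/u$, condition (3.2) implies $u\ge L$ for large $n$.

Finally, let $\delta:\mathbb Z\times\mathbb Z\to[0,n]$ be any discrepancy that does not depend on the labeling of the blocks, such as the Hamming distance minimized over relabelings. The identifiability condition of [9] is that, for large $n$,

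$$
KL(\theta,z)\ge C_1\,u\,\frac{\delta(z^\star,z)}{n}\qquad\text{for all }(\theta,z)\in\Theta_0\times\mathbb Z_0. \tag{3.3}
$$

### 3.2. Main consistency results

We first show that a parameter which fits the data as well as the truth is close to the truth in Kullback–Leibler divergence. Set $D=5A+2$.

**Proposition 1.** *Assume [C.3]–[C.5] and that $u\ge L$ for large $n$. There is $n_0$ such that, for all $n>n_0$ and all $\epsilon\ge1/n$,*

$$
\mathbb P\big(KL(\gamma)\ge\epsilon u\ \text{ for some }\gamma\in G(X)\big)
\le\exp\left[\left(D-\frac{\epsilon^2}{4A_2^2r_n^2}\right)n\log n\right].
$$

Identifiability converts this into recovery of the blocks.

**Theorem 1.** *Assume [C.3]–[C.5], (3.2), and (3.3), and put*

$$
\epsilon_n=C_1^{-1}\max\big(1/n,\ \sqrt{8D}\,A_2\,r_n\big),
$$

*so that $\epsilon_n\to0$. For every $C_0>0$ there is $n_1$ such that the following hold for all $n>n_1$.*

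*(a) If $\Theta_0$ is closed, a restricted maximum likelihood estimator exists for every $x\in\mathbb X$.*

*(b) For all $\epsilon\ge\epsilon_n$,*

$$
\mathbb P\left(\frac{\delta(z^\star,z)}{n}<\epsilon\ \text{ for all }(\theta,z)\in G(X)\right)\ge1-\exp(-C_0\,\epsilon^2\,n\log n).
$$

Because (3.1) implies (3.2), and any fixed $\epsilon>0$ eventually exceeds $\epsilon_n$, we obtain at once the main theorem of [9].

**Corollary 1 (Theorem 1 of [9]).** *Assume [C.1]–[C.5] with $\Theta_0$ closed, together with (3.1) and (3.3). Let $C_0>0$ and $\epsilon>0$. For all sufficiently large $n$, the estimator $(\hat\theta,\hat z)$ exists with probability one, and*

$$
\mathbb P\left(\frac{\delta(z^\star,\hat z)}{n}<\epsilon\right)\ge1-4\exp\big(-\min(\alpha^2,\epsilon^2)\,C_0\,n\log n\big).
$$

*Remark 1. Two conventions.* Corollary 1 makes explicit two points that are tacit in [9].

First, $\Theta_0$ is closed. The existence argument of [9] relies on compactness, and the proof of Corollary 1 there describes $\Theta_0$ as compact. Our part (b) does not need this.

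Second, how large $n$ must be depends on $\epsilon$. The printed statement in [9] places "for all $\epsilon>0$" after the threshold on $n$, but its proof chooses the threshold after $\epsilon$. Our part (b) gives one threshold for all $\epsilon\ge\epsilon_n$.

Neither convention is a loss of strength: Appendix A.2 shows that the statement becomes false if either is dropped.

*Remark 2. Comparison of conclusions.* Conditions [C.1] and [C.2] are not used. The estimator exists surely, rather than with high probability. The constant $C_0$ is arbitrary, and $\alpha$ does not appear in the bound of Theorem 1.

*Remark 3. Sizes of blocks.* Suppose the graph is dense, so that $u$ is of order $n^2$. If $a$ and $L$ have the same order, (3.1) requires $L=o\big((n/\log n)^{1/6}\big)$, whereas (3.2) allows $L=o\big(n^{2/5}(\log n)^{-1/5}\big)$. If $a=O(n^{1/3})$, then (3.2) allows $L=o\big(\sqrt{n/\log n}\big)$, a gain of a factor $a^2$ over (3.1).

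## 4. Proofs of main consistency results

We use the following classical inequality [7], whose short proof is recalled in Appendix A.1.

**Bounded differences inequality.** *Let $Y_1,\dots,Y_N$ be independent, and suppose that changing only the $j$th argument of a real function $F$ changes its value by at most $c_j$. Then $F=F(Y_1,\dots,Y_N)$ satisfies $\mathbb P(F-\mathbb EF\ge t)\le\exp(-2t^2/\sum_jc_j^2)$ for all $t>0$.*

**Proof of Lemma 1.** Take the $Y_j$ to be the within-block subgraphs and the between-block edge variables under $z^\star$. They are independent. If $Y_j$ contains $m_j$ edge variables, we may take $c_j=\lambda m_j$. The claim follows from

$$
\sum_jm_j^2\le\binom n2+\sum_{k=1}^K\binom{|\mathcal A_k|}{2}^2\le\frac{n^2}{2}+\frac{na^3}{4}\le\frac{n(n+a^3)}2. \qquad\square
$$

From now on $n$ is large enough for the assumptions to apply. By [C.4], $p_{\eta^\star}(x)\ge e^{-A_2Ln^2}p_{\eta^\star}(y)>0$ for all $x,y$, so $\mathbb X$ is in fact finite. Define the centered loglikelihood ratio

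$$
W_\gamma(x)=\langle\eta(\gamma)-\eta^\star,\ s(x)-\mu^\star\rangle
=\ell(\gamma;s(x))-\ell(\gamma^\star;s(x))+KL(\gamma). \tag{4.1}
$$

It has mean zero. For $\gamma\in\Theta_0\times\mathbb Z_0$, it is $2A_2L$-Lipschitz in $x$ by [C.4]. The next lemma shows that it is also Lipschitz in $\theta$, for every graph.

**Lemma 2.** *Assume [C.3]–[C.5], $u\ge L$, and $n>\max(1,A_2/\alpha)$. For all $x\in\mathbb X$, $z\in\mathbb Z_0$, and $\theta_1,\theta_2\in\Theta_0$,*

$$
|W_{\theta_1,z}(x)-W_{\theta_2,z}(x)|\le2A_1\,n^3\,u\,\|\theta_1-\theta_2\|_2.
$$

**Proof.** Let $\mu=\mu^\star+n^{-3}(s(x)-\mu^\star)$. Both $\mu^\star$ and $\mu$ are convex combinations of the points $s(y)$, $y\in\mathbb X$, in which every weight is positive. Hence both lie in $\mathbb M$, because a linear map sends the relative interior of a simplex onto the relative interior of its image [8, Theorem 6.6]. By [C.4],

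$$
|\ell(\gamma^\star;\mu)-\ell(\gamma^\star;\mu^\star)|
=n^{-3}\,\big|\mathbb E\langle\eta^\star,s(x)-s(X)\rangle\big|
\le A_2L/n<\alpha u.
$$

So both $\mu$ and $\mu^\star$ lie in $\mathbb M(\alpha)$. Now apply [C.3] to each of them in the identity

$$
W_{\theta_1,z}(x)-W_{\theta_2,z}(x)=n^3\,\langle\eta(\theta_1,z)-\eta(\theta_2,z),\ \mu-\mu^\star\rangle. \qquad\square
$$

**Proof of Proposition 1.** Partition $\mathbb R^{\dim(\theta)}$ into half-open cubes $Q$ of side $n^{-5}$. A *cell* is a nonempty set $(Q\cap\Theta_0)\times\{z\}$ with $z\in\mathbb Z_0$. Fix one point in each cell. A ball of radius $B$ meets at most $(2Bn^5+2)^{An}$ cubes, so by [C.5] the number of cells is at most

$$
n^n\,e^{Cn}\,(2Bn^5+2)^{An}\le e^{Dn\log n}
$$

for large $n$. Each cube has diameter at most $\sqrt{An}\,n^{-5}$. By Lemma 2, for every $x$, the function $\gamma\mapsto W_\gamma(x)$ varies on a cell by at most

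$$
2A_1\sqrt A\;n^{-3/2}\,u\le\frac{u}{2n}\le\frac{\epsilon u}{2},
$$

provided $n\ge16A_1^2A$. None of these thresholds on $n$ involves $\epsilon$.

Suppose that $\gamma\in G(x)$ and $KL(\gamma)\ge\epsilon u$. Then $W_\gamma(x)\ge\epsilon u$ by (4.1), so the chosen point $\gamma'$ of the cell containing $\gamma$ satisfies $W_{\gamma'}(x)\ge\epsilon u/2$. For each fixed $\gamma'$, Lemma 1 with $\lambda=2A_2L$ gives

$$
\mathbb P\left(W_{\gamma'}(X)\ge\frac{\epsilon u}2\right)
\le\exp\left(-\frac{\epsilon^2u^2}{4A_2^2L^2\,n(n+a^3)}\right)
=\exp\left(-\frac{\epsilon^2\,n\log n}{4A_2^2r_n^2}\right).
$$

Summing over the cells completes the proof. $\square$

**Proof of Theorem 1.** (a) We have

$$
\ell(\gamma;s(x))=-\log\sum_{y\in\mathbb X}\exp\big(W_\gamma(y)-W_\gamma(x)+\langle\eta^\star,s(y)-s(x)\rangle\big).
$$

The sum is finite, so by Lemma 2 this is continuous in $\theta$. The set $\Theta_0$ is closed and, by [C.5], bounded. The set $\mathbb Z_0$ is finite. Hence the maximum is attained.

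(b) By (3.3), $\delta(z^\star,z)/n\ge\epsilon$ implies $KL(\theta,z)\ge C_1\epsilon u$. For $\epsilon\ge\epsilon_n$ we have $C_1\epsilon\ge1/n$ and $D\le C_1^2\epsilon^2/(8A_2^2r_n^2)$. Proposition 1, applied with $C_1\epsilon$ in place of $\epsilon$, therefore bounds the probability of failure by

$$
\exp\left(-\frac{C_1^2}{8A_2^2r_n^2}\,\epsilon^2\,n\log n\right).
$$

Since $r_n\to0$, the fraction exceeds $C_0$ for all large $n$. $\square$

## 5. Discussion

The dependence within blocks enters the proof only through $\sum_jm_j^2$, the sum of squared sizes of the independent pieces. Local dependence is used only for the data-generating distribution, and not for its competitors.

Two limitations of [9] remain. The bounded differences inequality ignores the small variances of sparse edge variables, so (3.2) still excludes very sparse graphs. The estimator also remains hard to compute. On the second point, Theorem 1(b) applies to any algorithm whose output in $\Theta_0\times\mathbb Z_0$ has likelihood at least that of the truth, whether or not the output is a global maximizer.

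## Appendix A. Proofs of auxiliary results

### A.1. The bounded differences inequality

This is the standard argument [5, 7]. Let

$$
\Delta_j=\mathbb E(F\mid Y_1,\dots,Y_j)-\mathbb E(F\mid Y_1,\dots,Y_{j-1}).
$$

Given $Y_1,\dots,Y_{j-1}$, the variable $\Delta_j$ has mean zero and, by independence, lies in an interval of length at most $c_j$. Its conditional log-moment generating function vanishes at $0$, as does the first derivative. The second derivative is the variance of a distribution on that interval, so it is at most $c_j^2/4$. Thus

$$
\mathbb E(e^{h\Delta_j}\mid Y_1,\dots,Y_{j-1})\le e^{h^2c_j^2/8}.
$$

Successive conditioning gives $\mathbb Ee^{h(F-\mathbb EF)}\le\exp(h^2\sum_jc_j^2/8)$. Apply Markov's inequality with $h=4t/\sum_jc_j^2$. $\square$

### A.2. Necessity of the conventions in Remark 1

The following example plays no part in the proofs above. Edges are binary and $n$ is large.

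**Construction.** Let $m$ be the largest odd integer with $4m^3\le n$, and put $q=m^3$ and $L=2m$. Let $z^\circ$ consist of $m^2$ blocks of size $2m$, together with singletons. It has $K\ge n/2$ blocks, so we may choose $z^\star$ with $K$ blocks of size at most $2$. Write $z\sim z^\circ$ if $z$ is a relabeling of $z^\circ$.

Split each large block of $z^\circ$ into two halves, and number the nodes of the first halves $1,\dots,q$. For such a node $i$, let $S_i=\sum_j(2x_{i,j}-1)$, where $j$ runs over the other half of its block. The $S_i$ are odd and involve disjoint sets of edges.

Take $s=(S_i,|S_i|)_{i\le q}$ and $\Theta=\mathbb R^q$. Put $\tau_i=\phi(\sqrt q\,\theta_i)$, where $\phi(t)=2t/(1+|t|)$, and define

$$
p_{\eta(\theta,z)}(x)\propto
\begin{cases}
\exp\big(\tfrac m2\sum_i(\tau_iS_i-|S_i|)\big),& z\sim z^\circ,\\[2pt]
\exp\big(\tfrac1n\sum_i\tau_iS_i\big),&\text{otherwise.}
\end{cases}
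$$

Let $\Theta_0=[-q^{-1/2},q^{-1/2}]^q$, on which $\tau$ ranges over $[-1,1]^q$, and let $\theta^\star=0$. Then $\mathbb P$ is uniform and $u=\binom n2\log2$. Finally, let $\delta(z,z')=\sqrt n$ if exactly one of $z,z'$ is a relabeling of $z^\circ$, and $\delta(z,z')=0$ otherwise.

**The hypotheses hold.** Every member of the family has local dependence. The function $\phi$ is increasing, $2$-Lipschitz, and bounded by $2$, which gives [C.1] and [C.2]. The left side of [C.3] is at most $m^5\|\theta_1-\theta_2\|_2$, and $m^5\le u$. Changing one edge changes the exponent by at most $3m$ if $z\sim z^\circ$ and by at most $4/n$ otherwise, so [C.4] holds with $A_2=2$. The set $\Theta_0$ lies in the unit ball, which gives [C.5]. Condition (3.1) holds because $a=2$ and $L=O(n^{1/3})$.

It remains to check (3.3) for $z\sim z^\circ$. For $|t|\le1$, put $Z(t)=\mathbb E\exp\big(\frac m2(tS_1-|S_1|)\big)$. The event $S_1=1$ alone gives $Z(t)\ge2^{-m}e^{-m}\ge e^{-2m}$. By Hölder's inequality,

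$$
\mathbb E|S_1|\ge(\mathbb ES_1^2)^{3/2}(\mathbb ES_1^4)^{-1/2}\ge\sqrt{m/3}.
$$

Therefore, for large $n$,

$$
KL(\theta,z)=\sum_{i=1}^q\Big(\frac m2\,\mathbb E|S_i|+\log Z(\tau_i)\Big)\ge\frac{q\,m^{3/2}}4.
$$

The right side has order $n^{3/2}$, as does $u\,\delta(z^\star,z)/n=u/\sqrt n$. This proves (3.3).

**The threshold on $n$ must depend on $\epsilon$.** Consider the loglikelihood ratio against the truth. If $z\not\sim z^\circ$, it is at most $\sum_i|S_i|/n\le m/4$, because the normalizer relative to $\mathbb P$ is at least $1$ by Jensen's inequality. If $z\sim z^\circ$ and $\tau_i=\operatorname{sign}S_i$ for all $i$, it equals $-q\log Z(1)$. This is at least $q/2$, because $Z(1)\le(1+e^{-m})/2\le e^{-1/2}$.

Hence $\hat z\sim z^\circ$ for every graph, and $\delta(z^\star,\hat z)/n=n^{-1/2}$ surely. For $\epsilon=n^{-1/2}$, the probability in Corollary 1 is thus $0$. The lower bound there equals $1-4n^{-C_0}$ for large $n$ and tends to $1$. So no threshold on $n$ works for all $\epsilon>0$, whatever the value of $C_0$.

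**Existence can fail if $\Theta_0$ is not closed.** Replace $\Theta_0$ by its interior, which preserves all the other hypotheses. By continuity, any maximizer must still have $z\sim z^\circ$. On the event $S_1=m$, the derivative of the loglikelihood with respect to $\tau_1$ is $\frac m2(m-\mathbb E_{\eta(\theta,z)}S_1)>0$, so there is no maximizer. This event has probability $2^{-m}$. For any $C_0>0$ and large $n$, that exceeds the bound $2\exp(-\alpha^2C_0\,n\log n)$ on the probability of non-existence stated in [9]. $\square$
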